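# Catastrophes of pushed loci in strata of translation surfaces: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parameters at which a translation surface, pushed along a real vector-field that vanishes on foliation cycles, runs into the boundary of its stratum. They are the slopes of the saddle connections of an explicit meromorphic differential. In genus $g$ they form a countable closed set of Cantor–Bendixson rank at most $2g-1$, and this bound is sharp. Square-tiled surfaces with vectors of finite monodromy give arbitrarily large ranks, as well as minimal subsurfaces that shrink to a point. For every Veech surface and every vector of bounded monodromy, the pushed locus is a horocycle orbit closure and a properly immersed manifold with boundary.

## 1. Introduction

Orbit closures of unipotent flows on homogeneous spaces are homogeneous [Ra], and $\mathrm{SL}(2,\mathbb R)$-orbit closures in strata of translation surfaces are affine [EMM]. The horocycle flow on strata obeys no such theorem. Smillie and Weiss [SW] pushed invariant measures along real-rel vector-fields and obtained measures supported on manifolds with boundary; see [BSW] and [CWY] for these pushes. Chaika, Smillie and Weiss [CSW] later used a different deformation, tremors, to build orbit closures of non-integer Hausdorff dimension.

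Clavier [Cl] pushed loci of Veech surfaces along vectors that have finite monodromy but are not real-rel. The pushed locus meets the boundary of the stratum at certain values of a scaling parameter, called *accidents*. For the Eierlegende Wollmilchsau he found infinitely many accidents in a compact interval [Cl, Theorem 1]. His general statement [Cl, Theorem 3] is a dichotomy: an accident is isolated if no cylinder degenerates, and is otherwise a two-sided limit of isolated accidents. He asked whether, for a non-Veech surface, a minimal subsurface can shrink to a point. He also asked what the accidents would then look like, and whether the push would still be an immersed manifold with boundary.

In this paper we describe the accidents of an arbitrary translation surface. After some background, we attach in Section 3 a meromorphic differential to a surface and a vector. Theorem 1, in Section 4, identifies the accidents with the slopes of its saddle connections and bounds their Cantor–Bendixson rank by $2g-1$. It requires neither the Veech property, nor a periodic direction, nor finite monodromy. Theorem 2, in Section 5, shows that the bound is sharp in this generality. It also shows that square-tiled surfaces with finite monodromy have accidents of arbitrarily high rank, and minimal subsurfaces that shrink to a point. Thus both halves of the dichotomy of [Cl] fail in general, and Theorem 1 replaces it. Theorem 3, in Section 6, describes the whole orbit closure for every Veech surface. We do not obtain this global description for higher-dimensional loci.

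Directions of saddle connections of meromorphic differentials were studied by Bridgeland and Smith [BS], Aulicino [Au] and Tahar [Ta]. Lemma 1 below is theirs. Tahar's bound for a differential of genus $h$ is $2h+2$, and Lemma 5 is a homological variant of his argument, sharpened for our setting. Our staircases follow Aulicino's nested examples. The passage from a graph to a square-tiled surface in Lemma 6 is due to Möller [Mö]; see also [Ni].

## 2. Background

### 2.1. Strata of translation surfaces

A translation surface $M$ comes with a non-empty finite set $\Sigma$ of singular points, possibly of order $0$. Its periods are $\operatorname{dev}(M)=(x,y)$, with $x,y\in H^1(M,\Sigma;\mathbb R)$. We write $\mathcal H$ for its stratum.

The map $\operatorname{dev}$ is a local homeomorphism on the marked stratum. Hence two continuous families of marked surfaces over a connected base, with the same periods, agree everywhere if they agree once. We call this *uniqueness of lifts*. The same holds for compact surfaces with polygonal boundary, whose vertices count as singular points.

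A finite invariant measure of the horizontal flow has an asymptotic cycle $c\in H_1(M;\mathbb R)$, called a *foliation cycle*. It satisfies $x(c)>0$ and $y(c)=0$. The area measure gives a cycle $c_0$ that is Poincaré dual to $\pm y$. We orient horizontal saddle connections to the right, and use two theorems of Minsky and Weiss.

**Theorem A** [MW14, Theorem 1.2]. *Let $v\in H^1(M,\Sigma;\mathbb R)$, and suppose that $x+v$ is positive on all foliation cycles and horizontal saddle connections. Then there is a path of marked surfaces starting at $M$, with periods $(x+tv,y)$ for $t\in[0,1]$, along which the horizontal foliation does not change.*

Tori and points of order $0$ are included, by passing to a regular cover branched over all of $\Sigma$ and using uniqueness of lifts.

**Theorem B** (from [MW02, Theorem 6.3]). *Each stratum of area-one surfaces contains a compact set $\mathcal K$ that meets the horocycle orbit of every surface with no horizontal saddle connection of length less than $1$.*

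### 2.2. Surfaces with poles

For a closed subset $E$ of an interval, let $E^{(0)}=E$ and let $E^{(k+1)}$ be the set of non-isolated points of $E^{(k)}$. The *rank* of $E$ is the least $k$ with $E^{(k)}=\varnothing$.

Let $X$ be the flat surface of a meromorphic differential, with the poles removed. It may be disconnected, but each component has a pole and a singular point. We assume that the half-infinite cylinders at simple poles are horizontal.

Fix a non-horizontal direction $\theta$. Let $F_\theta$ be the union of the regular $\theta$-leaves that go from a pole to a pole, and set
$$O_\theta=X\setminus(\overline{F_\theta}\cup\Sigma).$$
We use the standard description of these sets; see [BS] and [Ta, §3]. The set $F_\theta$ is a finite union of open strips and half-planes. The closure of $O_\theta$ is a finite union of finite cylinders and minimal components, bounded by saddle connections of direction $\theta$. All saddle connections and all the sets $O_\theta$ lie in one compact set, the convex hull of $\Sigma$.

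**Lemma 1.**

1. *Suppose that no saddle connection has direction $\theta$. Then $X$ contains a graph $\Gamma_\theta$ with vertex set $\Sigma$, made of finitely many saddle connections and horizontal rays, with the following property. Each complementary region is the region above or below a broken line transverse to $\theta$, in the plane or in a cylinder $\mathbb R/\ell\mathbb Z\times\mathbb R$.*
2. *If $\theta'\ne\theta$ is close to $\theta$, then $O_{\theta'}\subset O_\theta$. Moreover, every saddle connection of direction $\theta'$ lies in $O_\theta$, except for finitely many points.*
3. *If $O_\theta\neq\varnothing$, then $\theta$ is a limit from both sides of directions of saddle connections.*

*Proof.* (1) Here $O_\theta$ is empty, and each boundary line of a strip or half-plane contains exactly one singular point. In each strip, join the two singular points by a segment. In each half-plane, draw the horizontal ray from the singular point.

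(2) A $\theta'$-leaf that meets a strip of $F_\theta$ crosses it along a segment whose length tends to infinity as $\theta'\to\theta$. A $\theta'$-leaf that meets a half-plane contains a ray in it. In both cases it leaves the convex hull of $\Sigma$. So $O_{\theta'}$ and the $\theta'$-saddle connections avoid $F_\theta$. The frontier of $F_\theta$ has direction $\theta$, and the claim follows.

(3) Suppose that a small interval $(\theta,\theta']$, on either side of $\theta$, contains no direction of a saddle connection. Each edge of $\Gamma_{\theta'}$ is then parallel to $\theta$, or is crossed by $\theta$ in the same sense as by $\theta'$. An upward $\theta$-ray starting in a region above a broken line therefore stays in that region and escapes to a pole. The same holds for downward rays in the other regions. Hence $O_\theta=\varnothing$. ∎

In particular, away from the horizontal, the directions of saddle connections form a countable closed set. Its non-isolated points are the $\theta$ with $O_\theta\ne\varnothing$.

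## 3. Pushes of loci

### 3.1. Preliminaries

Write $g_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ for the geodesic flow. For $v\in H^1(M,\Sigma;\mathbb R)$, the *push* $\mathrm P(M,v)$ is the endpoint of the path starting at $M$ with periods $(x+tv,y)$, $t\in[0,1]$, when this path exists. It is defined and continuous on an open set of pairs $(M,v)$. It commutes with the horocycle flow, and
$$g_t\mathrm P(M,v)=\mathrm P(g_tM,e^{t/2}v).$$

Let $\mathcal M$ be the $\mathrm{SL}(2,\mathbb R)$-orbit closure of $M$, which is a properly immersed suborbifold [EMM]. As in [Cl], $\operatorname{Dir}(M,v)$ is the orbit of $v$ under parallel transport along loops in $\mathcal M$. If $M$ is a Veech surface, this is the orbit of $v$ under the affine group $\operatorname{Aff}(M)$.

We call $v$ *admissible* if it vanishes on all foliation cycles of $M$. This is weaker than the finiteness of $\operatorname{Dir}(M,v)$ assumed in [Cl].

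**Lemma 2.** *If $\operatorname{Dir}(M,v)$ is bounded, then $v$ is admissible.*

*Proof.* Normalize the area to $1$. The transports of $v$ over $\mathcal K\cap\mathcal M$ are bounded. So there is $\kappa$ such that, on any surface of the orbit of $M$ lying in $\mathcal K$, every saddle connection $\sigma$ has $|v(\sigma)|$ at most $\kappa$ times its length.

Let $\sigma$ be a saddle connection of $M$, and let $s(\sigma)$ be the length of the shortest one parallel to it. Rotate and apply $g_t$ so that $\sigma$ becomes horizontal of length $|\sigma|/s(\sigma)$. Theorem B then gives
$$|v(\sigma)|\le\kappa\,|\sigma|/s(\sigma).$$
Only finitely many saddle connections are parallel to one of length at most $R$. Hence $v(\sigma)=o(|\sigma|)$ as $|\sigma|\to\infty$.

If $\gamma$ is the core of a horizontal cylinder, apply this to the crossing saddle connections $\delta+n\gamma$. We get $v(\gamma)=0$.

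It remains to treat the cycle $c$ of an ergodic measure on a minimal component. It is the limit of $\lambda/|\lambda|$ for long segments $\lambda$ of a generic leaf. We may choose both ends of $\lambda$ vertically below singular points, at distance at most a constant $d$. Join these two singular points by the lower convex hull of the singular points lying vertically above $\lambda$. This is a chain of saddle connections of length at most $|\lambda|+2d$, and it is the graph of a convex function with values in $(0,d]$.

For fixed $R$, the number of links shorter than $R$ is bounded independently of $\lambda$. For non-horizontal links, this holds because the function has total variation at most $2d$. A horizontal link cannot be repeated, since $\lambda$ would then lie in a cylinder. So $v$ is $o(|\lambda|)$ on the chain, and $v(c)=0$. ∎

### 3.2. A model for the degenerating part

Let $\Gamma$ be the graph with vertex set $\Sigma$ whose edges are the horizontal saddle connections of $M$. Attach to it one half-line, called a *ray*, for each infinite horizontal separatrix.

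Following edges and rays to the right, and leaving an angle $\pi$ above us at each vertex, we trace out an *upper side*. *Lower sides* are defined similarly. Each edge or ray belongs to one upper side and one lower side. A side is either a circle bounding a horizontal cylinder, or a line made of two rays and finitely many edges.

Let $w$ be admissible, and parametrize each side $s$ by arclength $a$. Let $f_s$ be the continuous function that vanishes at a chosen vertex, is constant on rays, and is affine on each edge $e$, where it increases by $w(e)$. It is well defined on circles because $w$ vanishes on core curves.

To an upper side we attach the region $\{(a,b):b\ge f_s(a)\}$, and to a lower side the region $\{(a,b):b\le f_s(a)\}$. Gluing these regions by translations along the edges and rays gives a surface $X(w)$ as in §2.2. It retracts onto $\Gamma$, its periods are $(x,w)$, and it has no vertical saddle connection.

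Fix $H>\max_s\sup|f_s|$. Let $K(w)\subset X(w)$ be the set of points with $|b|\le H$ that lie above or below an edge, or above or below the first unit of length of a ray. This is a compact, locally convex surface with horizontal and vertical boundary edges. A straight line that leaves it never returns, so it contains all saddle connections of $X(w)$.

For $m=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\mathrm{SL}(2,\mathbb R)$ and a sign $\pm$, set
$$X^\pm=X(\mp v),\qquad K^\pm=K(\mp v),\qquad L(a,b)=(Aa\mp b,\;Ca).$$
When $\pm C>0$, the map $L$ has determinant $|C|$. It sends the periods of $X^\pm$ to $(Ax+v,Cx)$, which are the periods that $\mathrm P(mM,v)$ must have on $\Gamma$. It sends slope $\pm A$ to the vertical.

**Example.** For the Wollmilchsau and the vector $v_0$ of [Cl], one component of $\Gamma$ has four edges. With the squares taken of side $1$, their periods in $X^+$ are $(1,-1)$, $(1,0)$, $(1,1)$, $(1,0)$. The second and third edges span a cylinder with core $(2,1)$. The saddle connections crossing it have periods $(2k+1,k)$ and $(2k+1,k+1)$. Their slopes are the accidents accumulating at $\frac12$ in [Cl, Theorem 1].

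## 4. General case of translation surfaces

For $A>0$, set
$$M_{A,B,C}=\begin{pmatrix}A&B\\C&(1+BC)/A\end{pmatrix}M,\qquad N_{A,B,C}=\mathrm P(M_{A,B,C},v).$$
Let $\mathcal A_\pm=\mathcal A_\pm(M,v)$ be the set of $A>0$ such that $X^\pm$ has a saddle connection of slope $\pm A$. The next theorem shows that these are the accidents.

**Theorem 1.** *Let $M$ be any translation surface of genus $g$, and let $v$ be admissible. For all $A>0$ and $B\in\mathbb R$, the push $N_{A,B,C}$ is defined for all small $C\ne0$, and the following hold.*

1. *If $A\notin\mathcal A_\pm$, then $N_{A,B,C}$ converges in $\mathcal H$ as $C\to0^\pm$. If $A\in\mathcal A_\pm$, it leaves every compact subset of $\mathcal H$.*
2. *The set $\mathcal A_\pm$ is countable, bounded, and closed in $(0,\infty)$. A point $A$ is non-isolated in it exactly when $X^\pm$ has a cylinder or a minimal component of slope $\pm A$. In that case $A$ is a limit from both sides, and the component appears in $N_{A,B,C}$ as a vertical one, of area proportional to $|C|$.*
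3. *The rank of $\mathcal A_\pm$ is at most $2g-1$.*

The proof is divided into three lemmas. The first finds $L(K^\pm)$ inside the push, the second takes the limit $C\to0$, and the third bounds the length of a nested sequence of degenerating subsurfaces.

**Lemma 3.** *Fix a sign and an upper triangular matrix $m_0$ with $A_0>0$. For $m$ close to $m_0$ with $\pm C>0$, the push $\mathrm P(mM,v)$ is defined, and is the union of $L(K^\pm)$ and a surface with boundary $T(m)$. As $m\to m_0$, the surface $T(m)$ converges to a surface $T(m_0)$ with horizontal boundary.*

*Suppose that $M$ is horizontally periodic, with circumferences $\ell_i$. Then the first assertion holds for all $m$ with $0<\pm C<\eta$, where $\eta>0$ is uniform for $v$ in a bounded set. In this case $T(m)$ is a union of cylinders with cores $\ell_i(A,C)$.*

*Proof.* For $t\in[0,1]$, let $K_t=K(\mp tv)$, always with the same $H$. We build a continuous family of surfaces $T_t(m)\cup L(K_t)$ that starts at $mM$ and has periods $m\operatorname{dev}(M)+(tv,0)$. Then $T(m)=T_1(m)$.

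*The periodic case.* Let $\delta_i$ be a saddle connection crossing the $i$-th cylinder upwards, and let $h_i$ be the height of this cylinder. Normalize the two functions $f_s$ to vanish at the ends of $\delta_i$. The two corresponding boundary circles of $L(K_t)$ have period $\ell_i(A,C)$.

Join these circles by a flat cylinder in which the vector from $L(0,H)$ to $L(0,-H)$ is
$$m\operatorname{dev}(\delta_i)+(tv(\delta_i),0)-2L(0,H).$$
The signed area of this cylinder is
$$\ell_i\big(h_i-tCv(\delta_i)-2|C|H\big).$$
It is positive for small $|C|$, whatever $A$, $B$ and $D$ are. The resulting surface has the required periods on $\Gamma$ and on the $\delta_i$, which generate $H_1(M,\Sigma)$. For $t=0$ it is $mM$.

*The general case.* Let $V$ consist of the corners of $K_t$, together with the point above or below the chosen vertex on each boundary circle. For $m$ near $m_0$, the surface $L(K_0)$ embeds in $mM$ as a thin neighborhood of $\Gamma$. Let $T_0(m)$ be the closure of its complement, with vertex set $V$. As $m\to m_0$, it converges to a surface $T_0(m_0)$. This is $m_0M$ slit along $\Gamma$ and along an initial segment, of length $A_0+H$, of each infinite separatrix.

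We now prescribe the periods of $T_t(m)$. Extend a path with ends in $V$, by two paths in $K_t$, to a path with ends in $\Sigma$. Evaluate $m\operatorname{dev}(M)+(tv,0)$ on the extended path, and subtract the periods of the two added paths in $L(K_t)$. The result does not depend on the choices, because the two sets of periods agree on $\Gamma$. It is continuous in $(m,t)$, including at $C=0$.

For $m=m_0$, the vertical part of these periods is independent of $t$, and the horizontal part is affine in $t$. The horizontal part equals $A_0x(c)>0$ on each foliation cycle $c$, by admissibility. It also stays positive on each boundary edge. Indeed, that edge is the $L$-image of a non-degenerate horizontal or vertical edge of $K_t$, so its period never vanishes.

Double $T_0(m_0)$ by reflection in its boundary, with singular set $V$. The only horizontal saddle connections of the double are the boundary edges. Its foliation cycles are sums of those of $M$ and their mirror images. We may therefore apply Theorem A to each component. Cutting again along the boundary edges gives the path $T_t(m_0)$.

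Since $\operatorname{dev}$ is a local homeomorphism and $[0,1]$ is compact, this path extends to a family $T_t(m)$ with the prescribed periods, for $m$ near $m_0$. For $\pm C>0$, glue $T_t(m)$ to $L(K_t)$. The cone angles at $V$ are multiples of $2\pi$ and vary continuously with $t$, so they equal $2\pi$. Forgetting $V$ gives the required family. ∎

**Lemma 4.** *If $A\notin\mathcal A_\pm$, then $N_{A,B,C}$ converges in the marked stratum as $C\to0^\pm$. The limit is obtained by regluing the boundary of $T(m_0)$, where $m_0$ is the matrix with parameters $(A,B,0)$.*

*Proof.* Let $\theta$ be the direction of slope $\pm A$, and take the graph $\Gamma_\theta\subset X^\pm$ of Lemma 1. Each half-plane of $F_\theta$ meets $K^\pm$ in a convex polygon. Replace the ray of $\Gamma_\theta$ in this half-plane by the segment from its origin to the corner of the polygon that is farthest from the boundary line. Call the resulting finite graph $\Gamma'$.

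Every $\theta$-leaf that meets $K^\pm$ does so in a segment of bounded length, which meets $\Gamma'$ exactly once. Under $L$, these segments become vertical, of length $O(|C|)$. Each edge of $\Gamma'$ acquires a non-zero width independent of $C$, and a height $O(|C|)$.

Thus $N_{A,B,C}$ cut along $\Gamma'$ is obtained from $T(m)$ by moving its boundary vertically outwards by $O(|C|)$. It converges to $T(m_0)$, with its boundary subdivided into horizontal segments of positive length. Glue these segments in pairs, as prescribed by $\Gamma'$. No edge has collapsed and the gluing pattern is unchanged, so this gives the limit in the same marked stratum. ∎

Let $\theta$ have slope $\pm A$ with $A>0$, and let $O$ be a connected component of $O_\theta\subset X^\pm$. Each end of $O$ is a puncture or a closed chain of saddle connections of direction $\theta$. So a loop around an end has period parallel to $\theta$. Set $\epsilon(O)=1$ if one of these periods is non-zero, and $\epsilon(O)=0$ otherwise. Define
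$$r(O)=2\operatorname{genus}(O)+\epsilon(O).$$

**Lemma 5.** *We have $1\le r(O)\le2g-2$. If $\theta'\ne\theta$ is close to $\theta$, and $O'\subset O$ is a component of $O_{\theta'}$, then $r(O')<r(O)$.*

*Proof.* Let $(\alpha_i,\beta_i)$ be a symplectic system of curves on $O$. If $\epsilon(O)=0$, Riemann's bilinear relation gives
$$\operatorname{area}(O)=\sum_i\det\big(\operatorname{dev}\alpha_i,\operatorname{dev}\beta_i\big).\tag{1}$$
There is no boundary term, because each boundary chain has zero period and is parallel to a single direction. In particular $r(O)\ge1$.

For the upper bound, view $K^\pm$ as a neighborhood of $\Gamma$ in $M$. Let $I$ be the image of $H_1(O;\mathbb R)$ in $H_1(M;\mathbb R)$. An end with non-zero period gives a non-zero class orthogonal to the $\alpha_i$ and $\beta_i$, so $\dim I\ge r(O)$. Also $I\subset\ker y=c_0^\perp$, which has dimension $2g-1$.

Suppose that $I=c_0^\perp$. Then $c_0$ lies in $I$ and is orthogonal to $I$, so it is a combination of loops around ends of $O$. The class $Ax+v$ vanishes on these loops, since their periods $(x,\mp v)$ are parallel to $\theta$. But $(Ax+v)(c_0)=Ax(c_0)>0$. This contradiction gives $r(O)\le2g-2$.

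Now consider $O'\subset O$. If $O$ has larger genus, we are done, so assume that the genera are equal. We may then choose the $\alpha_i$ and $\beta_i$ in $O'$. A loop around an end of $O'$ is orthogonal to them, so it is homologous in $O$ to a combination of loops around ends of $O$. Its period is parallel to both $\theta$ and $\theta'$, hence zero. Thus $\epsilon(O')=0$.

If also $\epsilon(O)=0$, then (1) shows that $O$ and $O'$ have the same area. However, the frontier of $O'$ contains a $\theta'$-saddle connection with $F_{\theta'}$ on its other side. By Lemma 1(2), most points of this saddle connection lie in $O$. So $O$ contains an open set disjoint from $O'$, a contradiction. Hence $\epsilon(O)=1$ and $r(O)=r(O')+1$. ∎

*Proof of Theorem 1.* The push is defined by Lemma 3. If $A\notin\mathcal A_\pm$, it converges by Lemma 4. If $A\in\mathcal A_\pm$, a saddle connection of $X^\pm$ with period $(a,\pm Aa)$ gives one of $N_{A,B,C}$ with period $(0,Ca)$, which tends to $0$. This proves (1).

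Part (2) follows from Lemmas 1 and 3. The set is bounded because $X^\pm$ has no vertical saddle connection, and hence none close to the vertical.

For (3), we claim that if $A\in\mathcal A_\pm^{(k)}$ with $k\ge1$, then $O_\theta$ has a component with $r\ge k$. For $k=1$, this holds because $O_\theta\neq\varnothing$. If $A\in\mathcal A_\pm^{(k+1)}$, apply the claim to a nearby point of $\mathcal A_\pm^{(k)}$, then use Lemma 1(2) and Lemma 5. Since $r\le2g-2$, we conclude that $\mathcal A_\pm^{(2g-1)}=\varnothing$. ∎

**Remark.** If every component of $O_\theta$ has genus $0$, then $r\le1$, and the accidents near $A$ are as described in [Cl, Theorem 3]. The argument there takes the degenerating part to be a union of cylinders, and counts only the saddle connections that stay in one of them. If $v$ is real-rel, then all closed curves of $X^\pm$ have horizontal periods. By (1), $O_\theta$ is then empty, and we recover the discreteness of accidents found in [SW].

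## 5. Catastrophes of higher rank

**Theorem 2.**

1. *For every $g\ge2$, there are a surface of genus $g$ and an admissible $v$ for which $\mathcal A_+$ has rank $2g-1$.*
2. *For every $h\ge1$, there are a square-tiled surface $M$ and a vector $v$, with $\operatorname{Dir}(M,v)$ finite, for which $\mathcal A_+$ has rank $2h+1$.*
3. *There are a square-tiled surface $M$, a vector $v$ with $\operatorname{Dir}(M,v)$ finite, and a non-isolated accident $A\in\mathcal A_+$ with the following properties. The surface $X^+$ has no cylinder of slope $A$, and a vertical minimal component of $N_{A,B,C}$ has diameter tending to $0$ as $C\to0^+$.*

We first show that finite monodromy can be arranged for any connected graph with rational lengths. It then suffices to construct suitable surfaces with poles.

**Lemma 6.** *Let $M$ be horizontally periodic, with $\Gamma$ connected and with commensurable edge lengths. Let $v$ be admissible. Then there are a square-tiled surface $\widehat M$ and a vector $\hat v$, with $\operatorname{Dir}(\widehat M,\hat v)$ finite, such that*
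$$\mathcal A_\pm(\widehat M,\hat v)=\mathcal A_\pm(M,v)\cup\mathcal A_\pm(M,-v).$$
*More precisely, after rescaling, $X(\mp\hat v)$ consists of $X(\mp v)$, the rotation by $\pi$ of $X(\pm v)$, and components whose periods are all horizontal.*

*Proof.* Rescale $M$ and $v$ together so that the edges have even integer lengths. Cap each side of $\Gamma$ with a disc to get a closed surface $S$, and let $\Delta$ be the set of centers of the discs. Color the points of $\Gamma$ at even distance from $\Sigma$ black, and those at odd distance white.

Let $E=\mathbb R^2/(2\mathbb Z)^2$, and let $Q=E/\pm1$ be the pillowcase, with corners
$$p_1=(0,0),\quad p_2=(1,0),\quad p_3=(0,1),\quad p_4=(1,1).$$
As for any bicolored graph filling a surface, there is a covering $\beta:S\to Q$, branched only over $p_1,p_2,p_3$, such that $\Gamma=\beta^{-1}[p_1,p_2]$ and $\Delta=\beta^{-1}(p_3)$.

Let $\widehat M$ be the normalized fiber product of $S$ and $E$ over $Q$, and let $\pi:\widehat M\to S$ be the projection. This double cover is branched over $\beta^{-1}(p_4)$, so $\widehat M$ is connected. The map $\widehat M\to E$ makes $\widehat M$ square-tiled. We take $\pi^{-1}(\Sigma\cup\Delta)$ as its singular set; all other points have cone angle $2\pi$.

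The values of $v$ on $\Gamma$ sum to zero around each disc. They therefore extend to a class $v'\in H^1(S,\Sigma\cup\Delta;\mathbb R)$. Set $\hat v=\pi^*v'$.

A matrix $m\in\mathrm{SL}(2,\mathbb Z)$ congruent to the identity modulo $2$ acts on $Q$ and fixes the corners. The pure mapping class group of a sphere with three marked points is trivial, so this action is isotopic to the identity relative to $p_1,p_2,p_3$. Lifting the isotopy, we get a lift $\phi:S\to S$ that fixes $v'$. The pair $(\phi,m)$ is an affine automorphism of $\widehat M$ with derivative $m$, and it fixes $\hat v$. These matrices form a lattice, so the stabilizer of $\hat v$ has finite index in $\operatorname{Aff}(\widehat M)$. Hence $\operatorname{Dir}(\widehat M,\hat v)$ is finite.

The horizontal saddle connections of $\widehat M$ lie over $[p_1,p_2]$ or over $[p_3,p_4]$. One of the second kind projects to a path in $S$ that leaves a point of $\Delta$ and returns along the same segment, so $\hat v$ vanishes on it.

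The edges of $\Gamma$ are oriented alternately in and out around each vertex, so $\pi$ is a trivial cover near $\Gamma$. The saddle connections of the first kind therefore form two copies of $\Gamma$, one of them rotated by $\pi$. On that copy the orientation of the edges is reversed, which changes the sign of $\hat v$. This gives the description of $X(\mp\hat v)$. ∎

*Proof of Theorem 2.* Let $X$ be a connected surface of genus $h$ whose ends are two horizontal half-infinite cylinders, and which has no vertical saddle connection. Lemma 1(1), applied to the vertical direction, presents $X$ as built from a graph with one upper side and one lower side. Give each edge the length of its horizontal period, and join the two sides by a cylinder. We obtain a surface $M$ of genus $h+1$ and an admissible $v$ with $X^+=X$. If the horizontal periods of $X$ are rational, Lemma 6 applies.

(1) Let $h=g-1$, and take unit squares $S_1,\dots,S_{2h}$. Make $S_1$ a horizontal cylinder. Make $S_{k-1}\cup S_k$ a vertical cylinder for even $k$, and a horizontal cylinder for odd $k\ge3$.

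The two vertical sides of $S_{2h}$ are still free. Gluing them together would give the usual staircase of genus $h$, whose two vertices are the ends of that side. Instead, glue them to the two lips of a vertical unit slit in $\mathbb R/\mathbb Z\times\mathbb R$. The resulting surface has genus $h$ and two horizontal ends.

The subsurface $Y_k=S_1\cup\dots\cup S_k$ is a union of cylinders in a direction $\theta_k$, horizontal for odd $k$ and vertical for even $k$. The shear by $2$ in that direction is realized by Dehn twists of these cylinders. It therefore preserves the set $\Theta_k$ of directions of saddle connections contained in $Y_k$. Its iterates move every other direction towards $\theta_k$.

Since $\Theta_1$ contains the vertical direction, $\theta_1\in\Theta_1^{(1)}$. Since $\Theta_{k-1}\subset\Theta_k$ and $\theta_{k-1}\neq\theta_k$, induction gives $\theta_k\in\Theta_k^{(k)}$ for all $k\le2h$.

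By Lemma 1, there is a rational $\lambda>0$ such that no saddle connection has direction $(-\lambda,1)$. Apply the map $(a,b)\mapsto(a+\lambda b,b)$. The new surface $X$ has rational periods and no vertical saddle connection, and $\theta_{2h}$ now has slope $1/\lambda$. For the associated pair $(M,v)$, we have $1/\lambda\in\mathcal A_+^{(2h)}$. The rank is thus at least $2g-1$, and equality holds by Theorem 1.

(2) Apply Lemma 6 to the pair just constructed. The rank of a union of two closed sets is the larger of the two ranks. By Theorem 1, $\mathcal A_+(M,-v)$ has rank at most $2h+1$.

(3) Let $A>0$ be irrational. Cut slits with period $\frac32(1,A)$ in the torus $\mathbb R^2/\mathbb Z^2$ and in the cylinder $\mathbb R/2\mathbb Z\times\mathbb R$, and glue them crosswise. Each vertical separatrix in the torus meets the interior of the slit before reaching a singular point, and then escapes in the cylinder. So the resulting surface $X$ has no vertical saddle connection. Its horizontal periods lie in $\frac12\mathbb Z$.

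The slit torus is a minimal component of slope $A$. All closed curves of $X$ have periods in $\mathbb Z^2$, so neither $X=X(-v)$ nor $X(v)$ has a cylinder of slope $A$. Lemma 6 and Theorem 1 now give a square-tiled example in which $A$ is a non-isolated accident.

Finally, let $\varepsilon>0$. By minimality, any two points of the slit torus are joined by a path of length at most $\varepsilon$ together with a leaf segment of length bounded in terms of $\varepsilon$. The map $L$ has bounded norm, and it multiplies the length of leaf segments by $O(C)$. So the diameter of the image tends to $0$. ∎

In part (2), the accident $1/\lambda$ is a limit of non-isolated accidents, although only cylinders degenerate there. In part (3), an accident is non-isolated although no cylinder degenerates. These examples contradict the two halves of [Cl, Theorem 3].

## 6. Orbit closures, in the case of Veech surfaces

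Let $M$ be a Veech surface of area one, and suppose that $\operatorname{Dir}(M,v)$ is bounded. Its closure $\Omega$ is an orbit of a compact linear group, hence a compact manifold with an invariant probability measure. Set
$$\widehat{\mathcal M}=(\mathrm{SL}(2,\mathbb R)\times\Omega)/\operatorname{Aff}(M),\qquad \Phi(m,w)=\mathrm P(mM,w).$$
Let $\hat\mu$ be the natural probability measure on $\widehat{\mathcal M}$. When $\operatorname{Dir}(M,v)$ is finite, $\widehat{\mathcal M}$ is the finite cover of the locus used in [Cl]. As for strata, manifolds are understood as orbifolds when there are translation automorphisms.

By the Veech dichotomy [Ve], a surface of the locus with a horizontal saddle connection is horizontally periodic. It has the form $(M_j)_{A,B,0}$, where $M_1,\dots,M_k$ is a finite list coming from the cusps, chosen without repetition. We transport $\Omega$ to each $M_j$.

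Let $Z\subset\widehat{\mathcal M}$ be the set of pairs $((M_j)_{A,B,0},w)$ such that $Ax(e)+w(e)\le0$ for some horizontal saddle connection $e$ of $M_j$. Cut $\widehat{\mathcal M}$ along $Z$. This creates two copies $Z^\pm$, approached from $\pm C>0$. Delete from $Z^\pm$ the points with $A\in\mathcal A_\pm(M_j,w)$, and call the result $W$.

**Theorem 3.**

1. *The space $W$ is a manifold with boundary, of dimension $3+\dim\Omega$, and $\Phi$ extends to a proper immersion $W\to\mathcal H$.*
2. *The image $P$ is the support of the horocycle-invariant ergodic probability measure $\Phi_*\hat\mu$. In particular, it is a horocycle orbit closure.*
3. *Self-intersections occur only at horizontally periodic surfaces.*

*Proof.* By Lemma 2, every $w\in\Omega$ is admissible for every surface $mM$. In particular, $w$ is orthogonal to $x$ and $y$ for the intersection form. Pushes therefore preserve area, and
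$$\operatorname{span}(\Omega)\cap\operatorname{span}(x,y)=0.\tag{2}$$
By Theorem A, $\Phi$ is defined on $\widehat{\mathcal M}\setminus Z$.

*Extension.* On $Z$ the parameter $A$ is bounded, and $A\to0$ leads into a cusp. So $Z$ is a closed subset of an embedded hypersurface. In the local coordinates $(A,B,C,w)$, it is given by
$$C=0,\qquad A\le\max_e\big(-w(e)/x(e)\big).$$
The points where equality holds are deleted on both sides, because the edge realizing the maximum has slope $\pm A$ in $X^\pm$.

At a point of $Z^\pm$ that is not deleted, Lemma 4 gives a limit in the marked stratum. Through this limit passes a continuous family with periods $m\operatorname{dev}(M_j)+(w,0)$, for all nearby $(m,w)$. By Lemma 3 and uniqueness of lifts, this family equals $\Phi$ on the side $\pm C>0$. Hence nearby points of $Z^\pm$ are not deleted either. So $W$ is a manifold with boundary, and $\Phi$ extends to it. The formula for the periods, together with (2), shows that the extension is an immersion.

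*Properness.* Let $z_n$ leave every compact subset of $W$. After a small perturbation, we may assume that no $z_n$ is horizontally periodic. Passing to a subsequence, there are two cases.

In the first case, $z_n$ tends to a deleted point of $Z^\pm$, with parameters $(A,w)$. A saddle connection $\sigma$ of slope $\pm A$ in $X(\mp w)$ persists in $X(\mp w_n)$. By Lemma 3, it gives a saddle connection of $\Phi(z_n)$ with period
$$\big(A_nx(\sigma)+w_n(\sigma),\;C_nx(\sigma)\big)\longrightarrow0.$$

In the second case, $z_n$ goes into a cusp. Then $z_n=(m_nM_j,w_n)$, where the first column $(A_n,C_n)$ of $m_n$ tends to $0$ and $C_n\ne0$. By the periodic case of Lemma 3, $\Phi(z_n)$ has a closed geodesic with period $\ell_i(A_n,C_n)$, which tends to $0$.

In both cases $\Phi(z_n)$ leaves every compact set. This proves (1).

*The measure.* The group $\operatorname{Aff}(M)$ acts ergodically on $\Omega$, so $\mathrm{SL}(2,\mathbb R)$ acts ergodically on $\widehat{\mathcal M}$. By Moore's theorem, so does the horocycle flow. The map $\Phi$ is equivariant and $Z$ has measure zero, so $\Phi_*\hat\mu$ is invariant and ergodic. Its support is $\Phi(W)$, because this set is closed and $\hat\mu$ has full support. Almost every orbit is dense in the support, which proves (2).

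*Self-intersections.* By Theorem A and Lemma 4, $\Phi(z)$ is horizontally periodic exactly when $z$ is. Suppose that $\Phi(z)=\Phi(z')$ is not periodic. There are times $t_n\to\infty$ along which $g_{-t_n}z$ stays in a compact set. The surface $g_{-t_n}\Phi(z)$ is a push by a vector of size $\varepsilon_n=e^{-t_n/2}$, so it also stays in a compact set. By the cusp case above, which is uniform over bounded sets of vectors, so does $g_{-t_n}z'$.

Along a subsequence, choose convergent representatives $(m_n,w_n)$ of $g_{-t_n}z$ and $(m'_n,w'_n)$ of $g_{-t_n}z'$. The marked surfaces $\mathrm P(m_nM,\varepsilon_nw_n)$ and $\mathrm P(m'_nM,\varepsilon_nw'_n)$ differ by a mapping class. By proper discontinuity, we may assume that this class is independent of $n$. In the limit it maps one point of the marked orbit of $M$ to another, so it comes from $\operatorname{Aff}(M)$. After changing representatives, it is trivial.

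Comparing periods and using (2), we get $m_n=m_n'$ and $w_n=w_n'$. Hence $z=z'$. ∎

Distinct pieces of $\partial W$ may be glued to each other in $P$, a possibility raised in [Cl]. Such gluing cannot cancel the accidents, because they can be read off from $P$ alone. Let $\mathcal S(P)\subset(0,\infty)$ be the set of limits of the total circumference of the horizontal cylinders, along sequences of horizontally periodic surfaces of $P$ that leave every compact set.

**Corollary.** *Suppose that $\operatorname{Dir}(M,v)$ is finite, and let $\ell(M_j)$ be the total circumference of $M_j$. Then*
$$\mathcal S(P)=\bigcup_{j,\;w\in\Omega,\;\pm}\ell(M_j)\cdot\mathcal A_\pm(M_j,w).$$
*This set has rank at most $2g-1$. As the genus grows, three-dimensional horocycle orbit closures realize arbitrarily large ranks.*

*Proof.* The periodic surfaces of $P$ are the images of the periodic points of $W$. The image of a point with parameters $(j,A)$ has total circumference $A\,\ell(M_j)$. By properness, a sequence of such images with $A$ converging in $(0,\infty)$ diverges exactly when its parameters accumulate only on deleted points. Every accident is a limit of non-accidents, since $\mathcal A_\pm$ is countable. This proves the formula, and the remaining claims follow from Theorems 1 and 2. ∎

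## 7. Conclusion

The accidents of a push are governed by a meromorphic differential built from the horizontal saddle connections, and finite monodromy places no bound on their complexity. For Veech surfaces, this complexity is compatible with a simple global picture. The orbit closure is the locus cut along finitely many walls, with the accidents removed, and is properly immersed.

Two questions remain. First, the bound $2g-1$ is sharp among admissible vectors, but Lemma 6 increases the genus. What is the largest rank in genus $g$ when $\operatorname{Dir}(M,v)$ is finite?

Second, Theorem 1 applies to every surface of every locus, but only along the family $M_{A,B,C}$. In a higher-dimensional locus, several walls can meet, and subsurfaces can degenerate at different scales. Is the push of such a locus always a properly immersed manifold with corners?
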